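\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newenvironment{proof}{\par\noindent{\bf[Proof]}}%
                      {$\blacksquare$\par\vspace{0.5\baselineskip}}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}%
  {\baselineskip}{-0.2\parindent}{\normalfont\normalsize\upshape\bfseries}}
\makeatother

\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\title{Regular characters of a hyperspecial compact group\\
       by Schur's lemma}
\author{Claude}
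\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Takase's theorem, which parametrizes the
irreducible representations of $G(O/\p^r)$ lying over an adjoint orbit
by characters of the centralizer, provided that the centralizer is
smooth and commutative and that certain Schur multipliers are trivial.
Schur's lemma and the computation of one trace take the place of the
Schr\"odinger and Weil representations. A separate calculation over the
dual numbers shows that the multipliers are trivial for regular orbits.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $O$ be the ring of integers of a non-archimedean local field $F$,
with maximal ideal $\p=\varpi O$ and finite residue field $\F$ of odd
characteristic $p$. Write $O_r=O/\p^r$. Choose a continuous character
$\tau$ of $(F,+)$ which is trivial on $O$ but not on $\varpi^{-1}O$. It
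gives the non-trivial character
$\widehat\tau(x\bmod\p)=\tau(\varpi^{-1}x)$ of $\F$.

For a smooth affine group scheme $G$ over $O$, every continuous
irreducible representation of $G(O)$ comes from one of the finite groups
$G(O_r)$. When $r\geq 2$, Clifford theory sorts the representations of
$G(O_r)$ by adjoint orbits. The regular orbits are easily dealt with if
$r$ is even. If $r$ is odd, one meets a representation of Heisenberg
type of a congruence subgroup $K$, and the difficulty is to extend it to
its stabilizer.

For $GL_n$ the subject goes back to Shintani \cite{Shintani} and Hill
\cite{Hill}, and Takase \cite{Takase2016} expressed the obstruction as a
Schur multiplier. Krakovski, Onn and Singla \cite{KOS} obtained the
extension for $GL_n$ and the unitary groups one Sylow subgroup at a
time, using a stable maximal isotropic subspace at the prime $p$.
Stasinski and Stevens \cite{SS} obtained it for $GL_n$, even when $p=2$,
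by means of parahoric subgroups. Shechter \cite{Shechter} treated the
symplectic and special orthogonal groups. For general $G$ the result is
Takase's theorem \cite[Theorem 2.4.1]{Takase2017}, restated below as
Theorem \ref{th:main}. His proof builds a Schr\"odinger representation
of $K$ through a fiber product of two central extensions, and extends it
by the linearized Weil representation of \cite{Gerardin}. The later
paper \cite{Takase2021} follows the same route and, for cyclic matrices,
deduces the triviality of the multiplier from \cite{KOS,SS}.

In this paper nothing is extended. We start from an arbitrary
irreducible representation $\sigma$ of the stabilizer and show that it
stays irreducible on $K$. Up to scalars, the image of $\sigma$ is
generated by Weyl operators $W(v)$ coming from $K$ and by operators
$T_g$ which permute them. The hypothesis on the multiplier makes the
$T_g$ commute with each other. So the sum
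$\sum_vW(v)T_g^{-1}W(v)^{-1}$ is a scalar by Schur's lemma, and a trace
shows that this scalar is not zero. Hence $T_g$ is a linear combination
of the $W(v)$, and the theorem follows. No polarization, Weil
representation, Sylow subgroup or extension theorem for non-linear
characters is needed.

Several ingredients are borrowed. The truncated exponential is used as
in \cite{Jaikin,KOS,Takase2017}. The definition of $T_g$ is Takase's
formula for his intertwining operators \cite[3.4]{Takase2017}, read
backwards. Averaging over the Weyl operators, and the appearance of the
number of fixed vectors in a trace, are familiar from the computation of
the character of the Weil representation \cite{Howe,Isaacs1973,Prasad}.
The concluding twisting argument is that of Gallagher's theorem
\cite[Corollary 6.17]{Isaacs1976}. What we add is the use of the average
inside $\sigma$ itself, where it makes the constructions unnecessary.

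The whole proof occupies subsections \ref{subsec:even} and
\ref{subsec:odd} and section \ref{sec:average}, and quotes no result of
the papers above. Sections \ref{sec:multiplier} and \ref{sec:examples}
are a supplement. They verify the hypothesis on the multiplier for
regular orbits, so that the same proof also yields the unconditional
theorem of \cite{Takase2021}.

\section{Main results}\label{sec:main}

\subsection[]{}\label{subsec:setting}
We work in the setting of \cite{Takase2017}. Thus $G$ is a smooth closed
subgroup scheme of $GL_n$ over $O$, with Lie algebra
$\g\subset\mathfrak{gl}_n$, and $B(X,Y)=\tr(XY)$. The kernel of
$G(O_r)\to G(O_m)$ is written $K_m(O_r)$, and a bar denotes reduction
modulo $\p$. The standing assumptions are:
\begin{itemize}
\item[I)] the form $B$ is non-degenerate on $\g(\F)$;
\item[II)] if $r=l+l'$ with $0<l'\leq l$, then $X\mapsto 1+\varpi^lX$ is
  an isomorphism from $\g(O_{l'})$ onto $K_l(O_r)$;
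\item[III)] if $r=2l-1\geq 3$, then for every $X\in\g(O)$ the matrix
$$
 e(X)=1+\varpi^{l-1}X+2^{-1}\varpi^{2l-2}X^2\bmod\p^r
$$
  belongs to $K_{l-1}(O_r)$.
\end{itemize}
Recall that for a smooth affine group scheme over $O$, reduction modulo
$\p^m$ is surjective both on points and on the Lie algebra.

\subsection[]{}\label{subsec:clifford}
Let $r\geq 2$, $l=\lceil r/2\rceil$ and $l'=\lfloor r/2\rfloor$. An
element $\beta\in\g(O)$ determines the character
$$
 \psi_\beta(1+\varpi^lX)=\tau\bigl(\varpi^{-l'}B(X,\beta)\bigr)
$$
of $K_l(O_r)$. By I) and the invariance of $B$, its stabilizer is
$$
 G(O_r,\beta)=\{g\in G(O_r)\mid\Ad(g)\beta\equiv\beta\bmod\p^{l'}\}.
$$
We write $\Irr(\,\cdot\mid\psi_\beta)$ for the set of classes of
irreducible complex representations containing $\psi_\beta$. Induction
is a bijection from $\Irr(G(O_r,\beta)\mid\psi_\beta)$ to
$\Irr(G(O_r)\mid\psi_\beta)$ \cite[Theorem 6.11]{Isaacs1976}, which is
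the reason for studying the former set. Let $G_\beta$ be the
scheme-theoretic centralizer of $\beta$ in $G$. Its Lie algebra
$\g_\beta$ is the centralizer of $\beta$ in $\g$.

\subsection[]{}\label{subsec:multiplier}
We recall Takase's multiplier. Let $\F[\epsilon]$, $\epsilon^2=0$, be
the ring of dual numbers, and suppose that $G_\beta(\F[\epsilon])$ is
commutative, as it is when $G_\beta$ is commutative. Then $G_\beta(\F)$
is commutative and fixes $\g_\beta(\F)$ pointwise.

By I), the alternating form
$$
 \langle X,Y\rangle=B([X,Y],\overline\beta)=B(X,[Y,\overline\beta])
$$
on $\g(\F)$ has radical $\g_\beta(\F)$. So $\V=\g(\F)/\g_\beta(\F)$ is a
symplectic space, and $\widehat\tau(\langle\ ,\ \rangle)$ identifies it
with its own character group. For $g\in G_\beta(\F)$, let $v\mapsto vg$
be the isometry of $\V$ induced by $\Ad(g)^{-1}$.

Let $\rho$ be a character of $\g_\beta(\F)$ and $s:\V\to\g(\F)$ a linear
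section. Define $\gamma(v,g)\in\g_\beta(\F)$ and $v_g\in\V$ by
\begin{equation}
 \Ad(g)^{-1}s(v)=s(vg)+\gamma(v,g),\qquad
 \rho(\gamma(v,g))=\widehat\tau(\langle v,v_g\rangle)\quad(v\in\V).
\label{eq:vg}
\end{equation}
Applying $\Ad(h)^{-1}$ to the first equation gives
$\gamma(v,gh)=\gamma(v,g)+\gamma(vg,h)$, and therefore
\begin{equation}
 v_{gh}=v_g+v_hg^{-1}.
\label{eq:vgh}
\end{equation}
Consequently
$$
 c_{\beta,\rho}(g,h)=\widehat\tau(2^{-1}\langle v_g,v_{gh}\rangle)
                    =\widehat\tau(2^{-1}\langle v_g,v_hg^{-1}\rangle)
$$
is a $2$-cocycle on $G_\beta(\F)$. Its class is independent of $s$, but
we shall not need this: in the theorem it is enough that for each $\rho$
the class be trivial for one choice of $s$.

\subsection[]{}\label{subsec:theorem}
The statement to be proved is the following.

\begin{thm}[Takase]\label{th:main}
Let $\beta\in\g(O)$, and assume that
\begin{enumerate}
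\item[\rm 1)] the $O$-group scheme $G_\beta$ is smooth and commutative;
\item[\rm 2)] for every character $\rho$ of $\g_\beta(\F)$, the class of
  $c_{\beta,\rho}$ in $H^2(G_\beta(\F),\C^\times)$ is trivial.
\end{enumerate}
Let $\Theta$ be the set of characters of $G_\beta(O_r)$ which agree with
$\psi_\beta$ on $G_\beta(O_r)\cap K_l(O_r)$. Then there is a bijection
$$
 \Theta\longrightarrow\Irr(G(O_r,\beta)\mid\psi_\beta),
 \qquad\theta\longmapsto\sigma_{\beta,\theta}.
$$
\end{thm}

Until the end of section \ref{sec:average} we assume 1) and 2), and
abbreviate
$$
 H=G(O_r,\beta),\quad C=G_\beta(O_r),\quad K=K_{l'}(O_r),\quad
 N=K_l(O_r),\quad\psi=\psi_\beta.
$$
The group $C$ is commutative and maps onto $G_\beta(O_{l'})$ by
smoothness, so that $H=CK$. Since $H$ fixes $\psi$, the group $N$ acts
by the scalars $\psi$ in every member of $\Irr(H\mid\psi)$. For the same
reason each $\theta\in\Theta$ defines a character
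$\theta\psi:gx\mapsto\theta(g)\psi(x)$ of $CN$.

\subsection[]{}\label{subsec:even}
Let $r$ be even. Then $K=N$ and $H=CN$, so every
$\sigma\in\Irr(H\mid\psi)$ has commutative image and is one-dimensional.
Thus $\theta\mapsto\sigma_{\beta,\theta}=\theta\psi$ is the required
bijection, with inverse $\sigma\mapsto\sigma|_C$.

\subsection[]{}\label{subsec:odd}
Let $r=2l-1$ be odd, and put $Z=(C\cap K)N$. The next section proves

\begin{prop}\label{prop:key}
For every $\sigma\in\Irr(H\mid\psi)$,
\begin{enumerate}
\item[\rm a)] $Z$ acts by scalars, and $\tr\sigma$ vanishes on
  $K\setminus Z$;
\item[\rm b)] $\sigma|_K$ is irreducible.
\end{enumerate}
\end{prop}

We deduce the theorem from it. Let $\Delta$ be the character group of
$H/K\cong C/(C\cap K)$, and let $\lambda$ run over the characters of
$C\cap K$ which agree with $\psi$ on $C\cap N$. Let $\Theta_\lambda$ be
the set of extensions of $\lambda$ to $C$, and let $I_\lambda$ be the
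set of $\sigma\in\Irr(H\mid\psi)$ in which $C\cap K$ acts by $\lambda$.
The $\Theta_\lambda$ partition $\Theta$, and by a) the $I_\lambda$
partition $\Irr(H\mid\psi)$.

As $C$ is commutative, $\Theta_\lambda$ is non-empty and $\Delta$ acts
simply transitively on it. Choose $\theta_\lambda\in\Theta_\lambda$ and
an irreducible constituent $\sigma_\lambda$ of
$\Ind_{CN}^H(\theta_\lambda\psi)$. By Frobenius reciprocity,
$\sigma_\lambda\in I_\lambda$.

Now let $\sigma\in I_\lambda$. By a), the characters of $\sigma|_K$ and
$\sigma_\lambda|_K$ are proportional. By b), the space
$\Hom_K(\sigma_\lambda,\sigma)$ is then a line. The group $H/K$ acts on
this line by $A\mapsto\sigma(h)A\sigma_\lambda(h)^{-1}$, and for
$\chi\in\Delta$ the $\chi$-eigenspace is
$\Hom_H(\chi\otimes\sigma_\lambda,\sigma)$. So
$\sigma\cong\chi\otimes\sigma_\lambda$ for exactly one $\chi$. Hence
$$
 \chi\theta_\lambda\longmapsto
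 \sigma_{\beta,\chi\theta_\lambda}=\chi\otimes\sigma_\lambda
 \qquad(\chi\in\Delta)
$$
is a bijection $\Theta_\lambda\to I_\lambda$ for each $\lambda$. This
proves Theorem \ref{th:main}.

\begin{rem}\rm
Put $\pi=\sigma_\lambda|_K$ and
$U(g)=\theta_\lambda(g)^{-1}\sigma_\lambda(g)$ for $g\in C$. Then $U$ is
a homomorphism trivial on $C\cap K$, and
$$
 \sigma_{\beta,\theta}(gk)=\theta(g)U(g)\pi(k)
 \qquad(\theta\in\Theta_\lambda,\ g\in C,\ k\in K).
$$
This is the formula of \cite[2.6]{Takase2017}, where $U$ is likewise
determined only up to a twist by $\Delta$. By a) and b),
$\dim\sigma_{\beta,\theta}=[K:Z]^{1/2}$, which equals $|\V|^{1/2}$ by
\eqref{eq:Z} below.
\end{rem}

\section{Averaging over a symplectic space}\label{sec:average}
In this section $r=2l-1\geq 3$ and $\sigma\in\Irr(H\mid\psi)$. We prove
Proposition \ref{prop:key}.

\subsection[]{}\label{subsec:weyl}
Since $3(l-1)\geq r$, multiplying out gives, for $X,Y\in\g(O)$,
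\begin{equation}
\begin{split}
 e(X+\varpi Y)&=e(X)(1+\varpi^lY),\\
 e(X)e(Y)&=e(X+Y)(1+2^{-1}\varpi^{2l-2}[X,Y]),
\end{split}
\label{eq:exp}
\end{equation}
and in both lines the last factor lies in $N$. By II) for the
decomposition $l=(l-1)+1$, each element of $K$ lies in some coset
$e(X)N$. By the first line it is then itself a value of $e$. Moreover
\begin{equation}
 e(X)\in Z\iff\overline X\in\g_\beta(\F).
\label{eq:Z}
\end{equation}
Indeed, the elements of $Z$ commute with $\beta$ modulo $\p^l$, and for
$e(X)$ this means $[\overline X,\overline\beta]=0$. Conversely, if
$\overline X\in\g_\beta(\F)$, the smoothness of $G_\beta$ lets us write
$X=X_0+\varpi Y$ with $X_0\in\g_\beta(O)$. Then
$e(X)\in e(X_0)N\subset Z$.

Put
$$
 w(X)=\tau\bigl(-\varpi^{-l}B(X,\beta)\bigr)\,\sigma(e(X)).
$$
As $N$ acts by $\psi$, the first line of \eqref{eq:exp} shows that
$w(X)$ depends only on $\overline X$. So we regard $w$ as a function on
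$\g(\F)$. The second line, and the fact that $C$ centralizes $\beta$,
give
\begin{equation}
\begin{split}
 w(X)w(Y)&=\widehat\tau(2^{-1}\langle X,Y\rangle)\,w(X+Y),\\
 \sigma(g)^{-1}w(X)\sigma(g)&=w(\Ad(\overline g)^{-1}X)\qquad(g\in C).
\end{split}
\label{eq:w}
\end{equation}
For $X\in\g_\beta(\F)$, the operator $w(X)$ therefore commutes with
$\sigma(K)$ and $\sigma(C)$. By Schur's lemma it is a scalar $\rho(X)$,
and $\rho$ is a character of $\g_\beta(\F)$. Take a section $s$ for
which $c=c_{\beta,\rho}$ is a coboundary, and put $W(v)=w(s(v))$. Then
$w(s(v)+X)=\rho(X)W(v)$ for $X\in\g_\beta(\F)$, and
\begin{equation}
\begin{split}
 W(u)W(v)&=\widehat\tau(2^{-1}\langle u,v\rangle)\,W(u+v),\\
 W(u)^{-1}W(v)W(u)&=\widehat\tau(\langle v,u\rangle)\,W(v).
\end{split}
\label{eq:W}
\end{equation}
In particular $W(0)=1$ and $W(v)^{-1}=W(-v)$. Taking traces in the
second line, we find
\begin{equation}
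 \tr W(v)=0\qquad(v\neq 0).
\label{eq:trace}
\end{equation}
Since $\sigma(e(X))$ is a multiple of $W(v)$, where $v$ is the class of
$\overline X$, part a) follows from \eqref{eq:Z} and \eqref{eq:trace}.

\subsection[]{}\label{subsec:T}
For $g,h\in C$ we write $vg$, $v_g$ and $c(g,h)$ for the objects
attached to $\overline g$ and $\overline h$. By \eqref{eq:vg} and
\eqref{eq:w},
$$
 \sigma(g)^{-1}W(v)\sigma(g)=\widehat\tau(\langle v,v_g\rangle)\,W(vg).
$$
Conjugation by $W(v_g)$ produces the same scalar, by \eqref{eq:W}. So if
we define $T_g$ by $\sigma(g)=W(v_g)T_g$, then
\begin{equation}
 T_g^{-1}W(v)T_g=W(vg).
\label{eq:T}
\end{equation}
Using \eqref{eq:T}, \eqref{eq:W} and \eqref{eq:vgh}, we get
$$
 \sigma(gh)=W(v_g)T_gW(v_h)T_h=W(v_g)W(v_hg^{-1})T_gT_h
           =c(g,h)\,W(v_{gh})T_gT_h,
$$
that is, $T_{gh}=c(g,h)T_gT_h$. A coboundary on a commutative group is
symmetric, and $gh=hg$. Hence \emph{the operators $T_g$ commute with
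each other}. This is the only use of condition 2).

\subsection[]{}\label{subsec:schur}
Fix $g\in C$ and consider
$$
 A=\sum_{v\in\V}W(v)\,T_g^{-1}\,W(v)^{-1}.
$$
Conjugation by $W(u)$ permutes the terms, through $v\mapsto u+v$. So
does conjugation by $T_h^{-1}$, through $v\mapsto vh$, because of
\eqref{eq:T} and because $T_h$ commutes with $T_g$. Since $H=CK$, the
operator $A$ commutes with $\sigma(H)$, and so it is a scalar $a$.
Multiplying on the right by $T_g$ and using \eqref{eq:T}, we obtain
$$
 a\,T_g=\sum_{v\in\V}W(v)W(-vg).
$$
A term on the right is the identity if $vg=v$. Otherwise it is a
multiple of $W(v-vg)$ and has trace $0$ by \eqref{eq:trace}. Thus
$$
 a\tr T_g=\#\{v\in\V\mid vg=v\}\cdot\dim\sigma>0,
$$
and $a\neq 0$. It follows that $T_g$, and with it
$\sigma(g)=W(v_g)T_g$, lies in the linear span of $\sigma(K)$. Every
$K$-stable subspace is therefore stable under $H=CK$. This proves part
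b) and completes the proof of the theorem. $\blacksquare$

\section{Triviality of $c_{\beta,\rho}$}\label{sec:multiplier}

\subsection[]{}\label{subsec:dual}
We now drop conditions 1) and 2), and give a criterion for the second.
The idea of absorbing $\rho$ into a perturbation of $\beta$ comes from
the proof of \cite[Theorem 3.1]{KOS}. Here it is carried out to first
order over $\F$.

\begin{prop}\label{prop:dual}
Let $\beta\in\g(O)$. Suppose that, for every $Y\in\g(\F)$, the
centralizer of $\overline\beta+\epsilon Y$ in $G(\F[\epsilon])$ is
commutative. Then the class of $c_{\beta,\rho}$ is trivial for every
$\rho$.
\end{prop}
\begin{proof}
The case $Y=0$ is the assumption of subsection \ref{subsec:multiplier},
so $c_{\beta,\rho}$ is defined. By I) there is a $Y\in\g(\F)$ with
$$
 \widehat\tau\bigl(B(s(v)+X_0,Y)\bigr)=\rho(X_0)
 \qquad(v\in\V,\ X_0\in\g_\beta(\F)).
$$
For $g\in G_\beta(\F)$ put $X_g=s(v_g)$. For every $X=s(v)+X_0$ in
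$\g(\F)$, \eqref{eq:vg} gives
$$
 \widehat\tau\bigl(B(\Ad(g)^{-1}X-X,Y)\bigr)=\rho(\gamma(v,g))
 =\widehat\tau\bigl(B(X,[X_g,\overline\beta])\bigr),
$$
whence $\Ad(g)Y-Y=[X_g,\overline\beta]$. This says that
$(1-\epsilon X_g)g\in G(\F[\epsilon])$ centralizes
$\overline\beta+\epsilon Y$. These elements therefore commute with each
other, which means that
$$
 \Ad(g)X_h-X_h=\Ad(h)X_g-X_g\qquad(g,h\in G_\beta(\F)).
$$
On the other hand,
\begin{align*}
 \langle v_g,v_hg^{-1}\rangle
 &=-B(\Ad(g)X_h,[X_g,\overline\beta])\\
 &=B(\Ad(g)X_h,Y-\Ad(g)Y)=B(\Ad(g)X_h-X_h,Y).
\end{align*}
So $c_{\beta,\rho}$ is symmetric. The extension of $G_\beta(\F)$ by
$\C^\times$ which it defines is then commutative, and it splits because
$\C^\times$ is divisible.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection[]{}\label{subsec:cyclic}
The first example is the main theorem of \cite{Takase2021}, obtained
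here without using the results of \cite{KOS,SS}.

\begin{prop}\label{prop:cyclic}
Suppose that the minimal polynomial of $\overline\beta\in M_n(\F)$ has
degree $n$. Then $G_\beta$ is commutative and condition {\rm 2)} holds.
In particular, the conclusion of Theorem \ref{th:main} holds as soon as
$G_\beta$ is smooth.
\end{prop}
\begin{proof}
The matrix $\overline\beta$ has a cyclic vector. By Nakayama's lemma, so
have $\beta$ over $O$ and $\overline\beta+\epsilon Y$ over
$\F[\epsilon]$. Over any commutative ring, a matrix with a cyclic vector
commutes only with the polynomials in itself. Hence $G_\beta$ is
commutative and Proposition \ref{prop:dual} applies.
\end{proof}

For $G=GL_n$ and such a $\beta$, the scheme $G_\beta$ is the unit group
of the free $O$-algebra $O[\beta]$. It is open in an affine space, hence
smooth. So we recover the parametrization of the regular representations
of $GL_n(O_r)$ for odd $p$.

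\subsection[]{}\label{subsec:reductive}
For the second example we quote a result of Riche
\cite[Section 3]{Riche}. Let $\mathbf G$ be a connected reductive group
over $\overline\F$. Assume that $p$ is good for $\mathbf G$, that the
quotient of the cocharacter lattice by the coroot lattice has no
$p$-torsion, and that $\operatorname{Lie}\mathbf G$ is equivariantly
isomorphic to its dual. Then the universal centralizer is a commutative
group scheme over the regular locus. The regular locus is the open
subset of $\operatorname{Lie}\mathbf G$ on which the centralizer has the
least possible dimension, namely the rank of $\mathbf G$.

\begin{prop}\label{prop:reductive}
Suppose that $\mathbf G=G\otimes_O\overline\F$ is connected and
reductive, and that $p$ satisfies the first two assumptions above. If
$\dim\g_\beta(\F)$ equals the rank of $\mathbf G$, then condition
{\rm 2)} holds.
\end{prop}
\begin{proof}
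The third assumption follows from I). The centralizer of
$\overline\beta$ in $\mathbf G$ has dimension at most
$\dim\g_\beta(\F)$, so $\overline\beta$ is regular. As the regular locus
is open, $\overline\beta+\epsilon Y$ is a point of it with values in
$\overline\F[\epsilon]$. Its centralizer is therefore commutative, and
Proposition \ref{prop:dual} applies.
\end{proof}

For a given root datum, only finitely many primes are excluded. This
confirms the statement conjectured in \cite[2.8]{Takase2017}.

\begin{thebibliography}{99}

\bibitem{Gerardin}
P.~G\'erardin, \emph{Weil representations associated to finite fields},
J. Algebra 46 (1977), 54--101.

\bibitem{Hill}
G.~Hill, \emph{Regular elements and regular characters of
$GL_n(\mathcal O)$}, J. Algebra 174 (1995), 610--635.

\bibitem{Howe}
R.~Howe, \emph{On the character of Weil's representation},
Trans. Amer. Math. Soc. 177 (1973), 287--298.

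\bibitem{Isaacs1973}
I.~M.~Isaacs, \emph{Characters of solvable and symplectic groups},
Amer. J. Math. 95 (1973), 594--635.

\bibitem{Isaacs1976}
I.~M.~Isaacs, \emph{Character Theory of Finite Groups},
Academic Press, 1976.

\bibitem{Jaikin}
A.~Jaikin-Zapirain, \emph{Zeta function of representations of compact
$p$-adic analytic groups}, J. Amer. Math. Soc. 19 (2006), 91--118.

\bibitem{KOS}
R.~Krakovski, U.~Onn and P.~Singla, \emph{Regular characters of groups
of type $\mathsf A_n$ over discrete valuation rings},
J. Algebra 496 (2018), 116--137; arXiv:1604.00712.

\bibitem{Prasad}
A.~Prasad, \emph{On character values and decomposition of the Weil
representation associated to a finite abelian group}, arXiv:0903.1486.

\bibitem{Riche}
S.~Riche, \emph{Kostant section, universal centralizer, and a modular
derived Satake equivalence}, Math. Z. 286 (2017), 223--261;
arXiv:1411.3112.

\bibitem{Shechter}
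S.~Shechter, \emph{Regular characters of classical groups over complete
discrete valuation rings}, J. Pure Appl. Algebra 223 (2019), 4384--4425;
arXiv:1709.01685.

\bibitem{Shintani}
T.~Shintani, \emph{On certain square integrable irreducible unitary
representations of some $\mathfrak p$-adic linear groups},
J. Math. Soc. Japan 20 (1968), 522--565.

\bibitem{SS}
A.~Stasinski and S.~Stevens, \emph{The regular representations of $GL_N$
over finite local principal ideal rings},
Bull. London Math. Soc. 49 (2017), 1066--1084; arXiv:1611.04796.

\bibitem{Takase2016}
K.~Takase, \emph{Regular characters of $GL_n(O)$ and Weil
representations over finite fields}, J. Algebra 449 (2016), 184--213;
arXiv:1510.04377.

\bibitem{Takase2017}
K.~Takase, \emph{Regular irreducible characters of a hyperspecial
compact group}, arXiv:1701.06127.

\bibitem{Takase2021}
K.~Takase, \emph{Regular irreducible representations of classical groups
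over finite quotient rings}, Pacific J. Math. 311 (2021), 221--256;
arXiv:1905.02542.

\end{thebibliography}

\end{document}
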